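# Bell-state analysis beyond 50% without auxiliary photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a linear-optical Bell-state analyzer that uses no light other than the photon pairs it measures. It never gives a wrong result, and it identifies all four Bell states with an average success rate approaching $67/108\approx62\%$. Feed-forward is used to save photons that need not be detected and to spend them on later pairs. Two pairs suffice to exceed the 50% limit. We also show that, with feed-forward, a single pair can be analyzed with success rate $3/4$ using two unentangled auxiliary photons, and with a rate above $1/2$ using only one.

---

Quantum teleportation [1], entanglement swapping and photonic fusion all rely on a Bell-state analyzer (BSA). With linear optics and no auxiliary photons, an error-free BSA acting on one pair succeeds at most half of the time [2]. Van Houwelingen *et al.* showed that this 50% can be spread over three Bell states rather than two [3].

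The linear-optical schemes that have since exceeded 50% all inject extra light. Grice reached $3/4$ with an auxiliary Bell pair, and rates approaching one with larger entangled states [4]. Two unentangled photons give $5/8$, four give $3/4$ [5], and 28 give $403/512$ [6]. Squeezers give 64.3% [7]. Projections onto arbitrary maximally entangled states reach $7/12$ with one auxiliary photon and $2/3$ with two [8], but numerical searches over fixed networks have not reproduced these values for a true Bell measurement [9,10]. Recently, two photons and one active element were shown to give $5/8$ for the related type-I fusion [11].

Here we show that no extra light is needed when several pairs are analyzed, as in a quantum relay. We allow lossless beam splitters, phase shifters, switches and delay lines, vacuum inputs, ideal photon counters and feed-forward. The photons are identical, and their Bell states are independent and equiprobable. We prove the following.

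1. Without auxiliary photons, $n$ pairs can be analyzed with an average success rate

$$
P_n\ \ge\ \frac{67}{108}-\frac{5}{2n}. \tag{1}
$$

   For $n=2$, the rate $17/32$ is attainable.

2. With two unentangled auxiliary photons, one pair can be analyzed with success rate $3/4$, and on average one photon is returned.

3. With one auxiliary photon, one pair can be analyzed with success rate $(21-\sqrt3)/36\approx53.5\%$.

These rates are limits for long chains of weak beam splitters. A chain of length $L$ lowers them by $O(1/L)$ and causes no errors.

The first result may seem to contradict the 50% limit, since $n$ independent pairs carry no more light per pair than one does. That limit, however, takes no account of what is left after the measurement. Suppose that only the late time bins of a first pair are counted, and that the early bins are counted only if a detector clicks. This is still a 50% BSA. But with probability $1/4$ nothing clicks, and both photons are then known to be early and remain intact. They can serve as the auxiliary photons of the $5/8$ analyzer of Ref. [5] for a second pair. The average over the two pairs is then $33/64$. The schemes below save more photons and use them better.

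We write states as polynomials in creation operators acting on the vacuum, so that annihilation operators act as derivatives. Let $x$ and $y$ denote the early and late time bins; any other two rails would do. The inputs $a,b$ meet on a balanced beam splitter with outputs $c,d$, so that $x_{a,b}=(x_c\pm x_d)/\sqrt2$ and likewise for $y$. Then

$$
\begin{aligned}
X&=x_ax_b=\tfrac12(x_c^2-x_d^2), & Y&=y_ay_b=\tfrac12(y_c^2-y_d^2),\\
\psi_+&=\tfrac1{\sqrt2}(x_cy_c-x_dy_d), & \psi_-&=\tfrac1{\sqrt2}(x_dy_c-x_cy_d),
\end{aligned} \tag{2}
$$

and $\phi_\pm=(X\pm Y)/\sqrt2$. A random Bell state is an equal mixture of $X$, $Y$, $\psi_+$ and $\psi_-$.

We use two tools. The first is *bleeding* [8]. A set of modes passes through $L$ beam splitters, each of which diverts a fraction $1/L$ of the initial intensity to detectors. The process stops at the first click. Since at most four photons are involved, two of them leave at the same stage with probability $O(1/L)$. In that case we declare the result inconclusive and discard the rest.

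Let $\mu\in[0,1]$ be the fraction of the intensity not yet diverted. For $L\to\infty$, a state with $k$ photons in the bled modes gives its first click with density $k\mu^{k-1}$. The click acts as the annihilation operator of the detector's mode. All bled modes are attenuated equally, so superpositions with a fixed $k$ are not distorted, for any $L$. In particular, bleeding a mode that holds two photons leaves exactly one.

The second tool is a *saving rule*. Suppose that one photon is left in one of several modes, and that its mode determines the result. We count all of these modes except the most likely one. If nothing clicks, we know the result and still have the photon. It goes into a store.

The analyzer has two modules. Module A takes nothing from the store. It bleeds $y_c$ and $y_d$, each onto its own detectors. With probability $1/4$ nothing clicks and the state is $X$, as in the failure branch of type-I fusion [12]. Undoing the first beam splitter then gives two single photons.

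Otherwise a click occurs in some port $j$. By Eq. (2), the other photon is early in port $j$ for $\psi_+$, early in the opposite port for $\psi_-$, and late in port $j$ for $Y$. These cases have densities $1/4$, $1/4$ and $2\mu/4$. The saving rule therefore keeps the photon with probability

$$
\frac14\int_0^1\max(1,2\mu)\,d\mu=\frac5{16}. \tag{3}
$$

Module A identifies $\psi_\pm$ with certainty. It has success rate $1/2$ and stores $2\cdot\frac14+\frac5{16}=\frac{13}{16}$ photons on average.

Module B spends stored photons, but only after checking that both input photons are in port $c$. It first bleeds $y_d$. After a click, the other photon is in $x_d$ for $\psi_+$, in $x_c$ for $\psi_-$, and in $y_d$ for $Y$, with densities $1/8$, $1/8$ and $2\mu/8$. If nothing has clicked, it bleeds $x_d$. After a click there, the other photon is in $y_c$ for $\psi_-$ and in $x_d$ for $X$, with densities $1/8$ and $2\mu/8$.

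Each of these two steps saves $5/32$ of a photon, by the integral in Eq. (3). Together they identify a Bell state with probability $3/8$. With probability $3/8$ neither step clicks. The state is then $x_cy_c$ for $\psi_+$ and $(x_c^2\pm y_c^2)/2$ for $\phi_\pm$, and these three cases are equally likely.

Only now does module B take two photons from the store. A balanced beam splitter and a phase shift turn them into $(s^2+z^2)/2$, where $s$ and $z$ are two further modes. This is the auxiliary state of Ref. [5], and we use the interferometer of that work, except that we count as few of its outputs as possible. We mix $y_c$ with $s$ on a balanced beam splitter and count both outputs. Let $m$ be the total count. The auxiliary state contributes 0 or 2 to $m$, so an odd $m$ identifies $\psi_+$. The values $m=0$ and $m=4$ are inconclusive.

For $m=2$, the relevant part of the state is proportional to $x_c^2s^2\pm y_c^2z^2$. In terms of the output modes $p,q$,

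$$
y_c^2=\tfrac12(p^2+q^2)+pq,\qquad s^2=\tfrac12(p^2+q^2)-pq .
$$

The counts $(2,0)$ and $(0,2)$ thus leave $x_c^2\pm z^2$, and $(1,1)$ leaves $x_c^2\mp z^2$. A balanced beam splitter on $x_c,z$, with outputs $p',q'$, maps $x_c^2+z^2$ to $p'^2+q'^2$ and $x_c^2-z^2$ to $2p'q'$. Counting $p'$ alone therefore identifies $\phi_\pm$. It leaves one photon in $q'$ with probability $1/2$, and two with probability $1/4$. Whenever a mode is left with two photons, we bleed it and store one.

Table I lists all the outcomes. It also lists those of module C, which is introduced below.

**Table I.** Outcomes as a function of the count $m$. The probabilities for module B are conditional on both input photons being in port $c$. Normalizations and known signs are omitted from the remaining light. "Stored" is the average number of single photons put into the store.

| $m$ | B: probability | result | remaining light | stored | C: probability | result | remaining light | stored |
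|---|---|---|---|---|---|---|---|---|
| 0 | 1/6 | none | $x_c^2z^2$ | 2 | 1/8 | none | $x_ax_bz^2$ | 3 |
| 1 | 1/6 | $\psi_+$ | $x_cz^2$ | 2 | 1/4 | $\psi_\pm$ | $x_cz^2$ or $x_dz^2$ | 3/2 |
| 2 | 1/3 | $\phi_\pm$ | $x_c^2\pm z^2$ | 3/4 | 1/4 | $\phi_\pm$ | $X\pm z^2/\sqrt2$ | 1/2 |
| 3 | 1/6 | $\psi_+$ | $x_c$ | 1 | 1/4 | $\psi_\pm$ | $x_c$ or $x_d$ | 1/2 |
| 4 | 1/6 | none | vacuum | 0 | 1/8 | none | vacuum | 0 |

The success rate of module B is $\frac38+\frac38\cdot\frac23=\frac58$. It changes the number of stored photons by $\xi=+1$, $-1$ or $-2$ with probabilities $10/32$, $5/32$ and $3/32$, and otherwise leaves it unchanged. Hence

$$
\langle\xi\rangle=-\frac1{32},\qquad \langle\xi^2\rangle=\frac{27}{32}. \tag{4}
$$

Module B thus needs only one photon per 32 pairs, which occasional use of module A can supply.

The complete analyzer starts with an empty store. It uses module B whenever at least two photons are stored, and module A otherwise. Let $S_t$ be the number of stored photons after $t$ pairs. Let $N_B$ be the expected number of uses of module B among the $n$ pairs. The choice of module is independent of the incoming pair, so

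$$
\langle S_n\rangle=\frac{13}{16}(n-N_B)-\frac{N_B}{32},\qquad P_n=\frac12+\frac{N_B}{8n}. \tag{5}
$$

It remains to show that photons do not pile up in the store. We use Kingman's queueing argument [13]. Let $\xi_t$ be the change in the store at step $t$ if module B is used, and an independent variable with the same distribution otherwise. Define $W_0=0$ and $W_t=\max(W_{t-1}+\xi_t,0)$. Module A is used only when $S_{t-1}\le1$, and it adds at most two photons. By induction, $S_t\le3+W_t$.

The $\xi_t$ are independent and identically distributed. Thus $W_t$ is distributed as the maximum of their partial sums of lengths $0,\dots,t$, and $\langle W_t^2\rangle$ is nondecreasing. With Eq. (4),

$$
\langle W_t^2\rangle\le\langle W_{t+1}^2\rangle\le\langle W_t^2\rangle-\tfrac1{16}\langle W_t\rangle+\tfrac{27}{32}.
$$

This gives $\langle W_t\rangle\le27/2$ and $\langle S_n\rangle\le33/2$. Equation (5) then yields $N_B\ge(26n-528)/27$, which proves Eq. (1). For finite $L$, all these averages change by $O(1/L)$. The drift in Eq. (4) stays negative for large $L$, so the correction to Eq. (1) is $O(1/L)$ uniformly in $n$.

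Module B gives up on $\phi_\pm$ whenever the pair leaves through port $d$. The fixed scheme of Ref. [5] recovers these events with two more auxiliary photons. With feed-forward, one auxiliary pair can serve both ports. The idea is to let the first click decide where the second photon interferes, in the spirit of Ref. [14].

Consider three modes $r_c,r_d,r_0$ and the normalized states $R=(r_c^2-r_d^2)/2$ and $R_0=r_0^2/\sqrt2$. We bleed all three modes. The light diverted from $r_0$ is split in two, and each half is mixed with the light diverted from one of $r_c$ and $r_d$. The four detectors correspond to the operators

$$
\frac1{\sqrt2}\Big(\partial_{r_j}+\frac{\epsilon}{\sqrt2}\,\partial_{r_0}\Big),\qquad j=c,d,\quad\epsilon=\pm1 .
$$

With $\sigma_c=1$ and $\sigma_d=-1$, a click maps

$$
R\mapsto\sigma_j r_j/\sqrt2,\qquad R_0\mapsto\epsilon\, r_0/\sqrt2 . \tag{6}
$$

We then mix $r_j$ with $r_0$ on a balanced beam splitter. We count its two outputs, labelled $\epsilon'=\pm1$, and also the other port. Up to a common factor, the two-photon record $(j,\epsilon,\epsilon')$ has amplitude $\sigma_j$ for $R$ and $\epsilon\epsilon'$ for $R_0$. It therefore does not reveal which of the two states was present.

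Module C prepares $(s^2+z^2)/2$ and applies this measurement to $(y_c,y_d,s)$. Again let $m$ be the total count.

If $m$ is odd, the input was $\psi_\pm$. A late input photon in the port opposite to $j$ cannot cause the first click, and it is found when that port is counted. One in port $j$ is never found there. The port of the late photon is thus known. Counting $x_c$ gives the port of the early photon, which separates $\psi_+$ from $\psi_-$. The early photon survives half of the time.

If $m=2$, the relevant part of the state is proportional to $Xs^2\pm Yz^2$. The record leaves $\epsilon\epsilon'X\pm\sigma_jz^2/\sqrt2$. We now apply the first step of the same measurement to $(x_c,x_d,z)$. By Eq. (6), a click in port $j'$ leaves one photon in $x_{j'}\pm z$, up to a known relative sign. We mix these two modes and count one output. This identifies $\phi_\pm$ and saves the photon half of the time.

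Table I now gives the success rate $3/4$ and a return of

$$
\tfrac18\cdot3+\tfrac14\cdot\tfrac32+\tfrac14\cdot\tfrac12+\tfrac14\cdot\tfrac12=1
$$

photon on average. This proves the second result. It also gives the two-pair rate. Apply module A to the first pair, and use module C on the second pair if two photons were saved. The average success rate is $\frac12+\frac12\cdot\frac14\cdot\frac14=\frac{17}{32}$.

These modules can be used directly for teleportation. Every conclusive record projects the input onto one Bell state, and it leaves the saved photons in a known Fock state. The store therefore carries no information about the teleported qubit. The receiver applies the usual Pauli correction and obtains unit fidelity.

The assumption of equiprobable inputs can also be dropped. Apply an independent random Pauli operation to each input photon and relabel the results accordingly. The analyzer then sees a maximally mixed state, so Eq. (1) holds for any input. In particular, all four Bell states are identified with the same probability.

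The price is active hardware. The analyzer of Ref. [3] is a passive interferometer with two detectors. The present one needs fast switches, photon counters and delay lines. All rates above assume ideal components, and we have not analyzed loss. The rate $67/108$ is a lower bound, and we do not claim that it is optimal. It remains below the best rates obtained with injected light [4–7].

We close with two points about a single pair. The first is that feed-forward alone does not help, so the gain in Eq. (1) does come from sharing photons between pairs. Reference [2] treats fixed networks, and we include a short proof for the adaptive case.

We may assume that modes are counted one at a time and that all the light is eventually counted, since this only adds information. Before the first click, the undetected light is described by a positive $4\times4$ matrix $E$ on the input modes, initially the identity. Counting a mode $u=(\alpha,\beta)\in\mathbb C^2\oplus\mathbb C^2$ changes it to $E'=E-uu^\dagger$. Two clicks in that mode project onto a product state and are inconclusive.

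After one click, the other photon is measured with vectors $v=(\alpha_v,\beta_v)$ satisfying $\sum_v vv^\dagger=E'$. The record projects onto the two-qubit amplitude matrix $M=\alpha\beta_v^T+\alpha_v\beta^T$, and it has probability $\|M\|^2/4$ in the Frobenius norm. If the record is conclusive, $M$ is proportional to a Bell state, so

$$
\|M\|^2=2|\det M|=2|\det(\alpha,\alpha_v)|\,|\det(\beta,\beta_v)|\le|\det(\alpha,\alpha_v)|^2+|\det(\beta,\beta_v)|^2 .
$$

Let $E_a$ and $E_b$ be the diagonal $2\times2$ blocks of $E$. Then

$$
\sum_v|\det(\alpha,\alpha_v)|^2=\alpha^\dagger\,\mathrm{adj}(E_a')\,\alpha=\det E_a-\det E_a',
$$

and likewise for $b$. Summed over the counted modes, these differences telescope to at most $2$. The success rate is therefore at most $1/2$.

The second point is that one auxiliary photon already lifts this limit. For fixed networks that do not mix the two rails this is impossible, and numerical searches over general fixed networks found no gain [9]. Our construction adapts the three-port scheme of Ref. [8].

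Perform the two port checks of module B. If neither clicks, the state in port $c$ is $e_0=xy$ or $e_\pm=(x^2\pm y^2)/2$. Put the auxiliary photon in a mode $s$ and bleed $x,y,s$ until two clicks have occurred. Write $\partial_h=h_1\partial_x+h_2\partial_y$ for a real vector $h$. The first click is registered by four detectors, with operators

$$
\tfrac12(\sqrt2\,\partial_h+\partial_s),\qquad h=(\pm1,0),\ (0,\pm1).
$$

The second is registered by three detectors, with operators $(\sqrt2\,\partial_{h'}+\partial_s)/\sqrt3$, where $h'$ is $h$ rotated by $0$ or $\pm120^\circ$. Each set of detector modes resolves the identity, so it can be realized by an interferometer. For the input $e$, the last photon is left in the state

$$
2(\partial_h\partial_{h'}e)\,s+\sqrt2\,\partial_{h+h'}e .
$$

The probability of the record is the squared norm of this vector divided by $72$. A factor $12$ comes from the two operators, and a factor $6$ from integrating over the two click positions.

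By symmetry it suffices to take $h=(1,0)$. For $h'=h$, the state $e_0$ gives $2\sqrt2\,y$, while both $e_\pm$ give $2s+2\sqrt2\,x$. So $e_0$ is identified with weight $8$. For $h'=(-1/2,\sqrt3/2)$, the components along $(s,x,y)$ are

$$
e_0\mapsto\Big(\sqrt3,\ \tfrac{\sqrt6}{2},\ \tfrac{\sqrt2}{2}\Big),\qquad e_\pm\mapsto\Big(-1,\ \tfrac{\sqrt2}{2},\ \pm\tfrac{\sqrt6}{2}\Big).
$$

The squared norms are $5$, $3$ and $3$. The only nonzero overlap is between $e_0$ and $e_-$, and it has modulus $\sqrt3$. Two vectors with squared norms $g_1,g_2$ and overlap of modulus $\gamma\le\min(g_1,g_2)$ can be identified unambiguously with weights $g_1-\gamma$ and $g_2-\gamma$ [15]. On a single photon this needs only linear optics. The total conclusive weight is thus $11-2\sqrt3$, and the other rotation gives the same by reflection.

Each of the three states reaches this stage with probability $1/8$. The overall success rate is

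$$
\frac38+\frac18\cdot\frac{4\,[\,8+2(11-2\sqrt3)\,]}{72}=\frac{21-\sqrt3}{36},
$$

which proves the third result.

In summary, the 50% limit for linear optics without auxiliary photons holds for an isolated pair, but not for a sequence of pairs. Reusing undetected input photons raises the error-free success rate to $17/32$ for two pairs and to about 62% for many. With feed-forward, two single photons also reach the $3/4$ for which the fixed schemes of Refs. [4,5] use a Bell pair or four single photons. The best rate per pair remains unknown, as does whether a fixed network acting on several pairs can exceed 50%.

---

[1] C. H. Bennett *et al.*, Phys. Rev. Lett. **70**, 1895 (1993).

[2] J. Calsamiglia and N. Lütkenhaus, Appl. Phys. B **72**, 67 (2001).

[3] J. A. W. van Houwelingen, N. Brunner, A. Beveratos, H. Zbinden and N. Gisin, arXiv:quant-ph/0510034.

[4] W. P. Grice, Phys. Rev. A **84**, 042331 (2011).

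[5] F. Ewert and P. van Loock, Phys. Rev. Lett. **113**, 140403 (2014).

[6] T. Yamazaki, R. Ikuta and T. Yamamoto, "Stabilizer formalism in linear optics and application to Bell-state discrimination" (2023).

[7] H. A. Zaidi and P. van Loock, Phys. Rev. Lett. **110**, 260501 (2013).

[8] S. Bartolucci *et al.*, arXiv:2106.13825.

[9] A. Olivo and F. Grosshans, Phys. Rev. A **98**, 042323 (2018).

[10] F. Schmidt and P. van Loock, arXiv:2410.20261.

[11] A. A. Melkozerov, S. S. Straupe and M. Yu. Saygin, arXiv:2610.34257.

[12] D. E. Browne and T. Rudolph, Phys. Rev. Lett. **95**, 010501 (2005).

[13] J. F. C. Kingman, Biometrika **49**, 315 (1962).

[14] M. Takeoka, M. Sasaki and N. Lütkenhaus, Phys. Rev. Lett. **97**, 040502 (2006).

[15] G. Jaeger and A. Shimony, Phys. Lett. A **197**, 83 (1995).
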